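\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\scrL{{\mathcal L}}
\def\scrP{{\mathcal P}}
\def\scrS{{\mathcal S}}
\def\scrW{{\mathcal W}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\one{\mathbf{1}}
\def\Op{\operatorname{Op}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\LB{\mathrm{LB}}

\title[The periodic quantum Lorentz gas beyond second order]{The periodic quantum Lorentz gas beyond second order: convergence and divergence of the Duhamel terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
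Griffin and Marklof computed the Boltzmann-Grad limit for a quantum particle in a cubic array of small scatterers to second order in the coupling constant. We compute it to order $d+1$, for every lattice and in every dimension $d\geq 2$. For $d\geq 3$ we obtain an error term that stays small in the limit, and we confirm their prediction that the linear Boltzmann equation fails at order four. The range of orders is close to optimal. For the cubic lattice, terms of even order $n$ can diverge once $n\geq d+3$ (if $d\geq 5$) or $n\geq 8$ (if $d=3,4$), so their theorem has no extension to all orders. The proofs combine the geometry of numbers, equidistribution in the space of lattices and the $L^p$ theory of the Cauchy transform.
\end{abstract}

\maketitle

\section{Introduction}

A particle moving through a dilute array of fixed obstacles is one of the simplest models in which a kinetic equation can emerge from reversible dynamics. For a quantum particle among randomly placed obstacles, Eng and Erd\H{o}s \cite{EE} proved that the low-density limit is governed by the linear Boltzmann equation. Crystals are much less well understood. At zero quasi-momentum the perturbation series diverges in this limit \cite{CP}, while the addition of damping restores the linear Boltzmann equation \cite{Ca,Gr}. For the weak-coupling limit see \cite{GS}.

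The undamped problem on $\RR^d$ was taken up by Griffin and Marklof \cite{GM1}. For the lattice $\ZZ^d$ they showed that the terms of order $0$, $1$ and $2$ in the coupling constant converge to those of the linear Boltzmann equation, and they conjectured that this agreement ends at order four. In \cite{GM2} they identified all higher terms, conditionally on a hypothesis of Berry-Tabor type. In this paper we determine unconditionally, to within a few orders when $d\geq3$, how far term-by-term convergence extends.

Let $d\geq2$, let $\scrL\subset\RR^d$ be a lattice of covolume one, and let $W\in\scrS(\RR^d)$ be real. As in \cite{GM1} we take the wavelength equal to the scattering radius $r\in(0,1]$, so that the Hamiltonian is
\begin{equation}
H_{r,\lambda}=-\frac{r^2}{8\pi^2}\Delta+\lambda\sum_{m\in\scrL}W(r^{-1}(x+m)).
\end{equation}
Put $\e(z)=\e^{2\pi\i z}$. For $a\in\scrS(\RR^d\times\RR^d)$ let $\Op_r(a)$ be the Weyl quantisation of $r^{d^2/2}a(r^{d-1}x,ry)$. Fix $t>0$ and $a,b\in\scrS(\RR^d\times\RR^d)$. The propagator at the kinetic time $tr^{1-d}$ is $U=\e(-tr^{-d}H_{r,\lambda})$, and the quantity of interest is the Hilbert-Schmidt product
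\begin{equation}
I_r(\lambda)=\langle U\Op_r(a)U^{-1},\Op_r(b)\rangle_{\mathrm{HS}}=\sum_{n=0}^\infty c_n(r)\lambda^n .
\end{equation}
Theorem 1.1 of \cite{GM1} says that, for $\scrL=\ZZ^d$, the coefficients $c_0,c_1,c_2$ converge as $r\to0$, and that the remainder is $\sum_{n=3}^6O(r^{-nd/2}\lambda^n)$.

To describe the limit, write $E_y=\frac12|y|^2$ and $\sigma_E(\d y)=\delta(E_y-E)\,\d y$. The on-shell $T$-matrix of a single scatterer has the Born series $T=\sum_{n\geq1}\lambda^nT_n$, where, for $E_{y_0}=E_{y_n}=E>0$,
\begin{equation}\label{born}
T_n(y_n,y_0)=\int\prod_{j=1}^n\hat W(y_j-y_{j-1})\prod_{j=1}^{n-1}\frac{\d y_j}{E-E_{y_j}+\i0}.
\end{equation}
Given momenta $y_1,\dots,y_k$ of equal energy and times $u_1,\dots,u_k\geq0$, set
\begin{equation}\label{amp}
g^{(k)}_m=\sum\ \prod_{s=1}^N\big(-2\pi\i\,T(y_{i_s},y_{i_{s-1}})\big)\prod_{j=1}^k\frac{u_j^{\mu_j-1}}{(\mu_j-1)!}.
\end{equation}
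The sum is over all sequences $1=i_0,i_1,\dots,i_N=m$ in $\{1,\dots,k\}$ in which every $j$ occurs, and $\mu_j$ is the number of occurrences of $j$. Define the formal power series $L(t)=\sum_n\lambda^nL_n(t)$ by
\begin{multline}\label{Ldef}
\langle L(t)a,b\rangle=\sum_{k=1}^\infty\frac1{(k-1)!}\sum_{m=1}^k\int|g_m^{(k)}|^2\,a\Big(x-\sum_{j=1}^ku_jy_j,y_1\Big)\overline{b(x,y_m)}\\
\times\d x\,\d y_1\prod_{j=2}^k\sigma_{E_{y_1}}(\d y_j)\,\d u_j,
\end{multline}
where $u_1+\dots+u_k=t$. Only finitely many terms contribute to each $L_n$. This is the collision series of \cite{GM2}, written without resummation of forward scattering.

\begin{thm}\label{thm1}
For every $d\geq2$ and every lattice $\scrL$ of covolume one,
\begin{equation}
\lim_{r\to0}c_n(r)=\langle L_n(t)a,b\rangle\qquad(0\leq n\leq d+1).
\end{equation}
\end{thm}

The remainder estimate of \cite{GM1} blows up as $r\to0$. Our second result shows that the limiting terms do describe the full evolution at small fixed coupling.

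\begin{thm}\label{thm2}
For every $d\geq3$ and every lattice $\scrL$ of covolume one,
\begin{equation}\label{eq:thm2}
\limsup_{r\to0}\Big|I_r(\lambda)-\sum_{n=0}^{d+1}\langle L_n(t)a,b\rangle\lambda^n\Big|=o(|\lambda|^{d+1})\qquad(\lambda\to0).
\end{equation}
\end{thm}

Let $L^\LB(t)=\sum_n\lambda^nL^\LB_n(t)$ be the solution operator of the linear Boltzmann equation with collision kernel $4\pi^2|T(y,y')|^2\delta(E_y-E_{y'})$.

\begin{cor}\label{cor1}
For $d\geq2$ and $n\leq3$ we have $c_n(r)\to\langle L_n^\LB(t)a,b\rangle$. If $d\geq3$ and $W\neq0$, there are $a,b$ such that $c_4(r)$ converges to a limit other than $\langle L_4^\LB(t)a,b\rangle$, and
\[
\liminf_{r\to0}|I_r(\lambda)-\langle L^\LB(t)a,b\rangle|\gg\lambda^4
\]
for all sufficiently small $\lambda$.
\end{cor}

One would like Theorem \ref{thm1} to hold for all $n$. This is false.

\begin{thm}\label{thm3}
Let $d\geq3$, $\scrL=\ZZ^d$ and $t>0$, and let $n>d+2+\frac2{d-2}$ be even. Then there are $W,a,b$ such that, for every $\epsilon>0$ and all small $r$,
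\begin{equation}
|c_n(r)|\geq r^{d(d-1)-(n-1)(d-2)+\epsilon}.
\end{equation}
In particular $|c_n(r)|\to\infty$.
\end{thm}

Thus, for $\ZZ^d$ with $d\geq5$ odd, the first order at which convergence to \eqref{Ldef} fails is $d+2$ or $d+3$. For even $d\geq6$ it is at most $d+4$, and for $d=3,4$ at most $8$. We do not decide the orders in between, nor the orders $n\geq4$ for $d=2$. We also do not prove that $I_r(\lambda)$ converges at fixed $\lambda$, which is part (i) of \cite[Conjecture 1.1]{GM1}.

Theorem \ref{thm3} is compatible with that conjecture, and with hypotheses about a fixed typical quasi-momentum. The divergence comes from quasi-momenta within $r^{d-1}$ of the origin, where the degeneracy responsible for \cite{CP} survives, and by unitarity these have no effect on $I_r(\lambda)$ in the limit. The theorem does rule out a proof of the conjecture by passing to the limit in each $c_n(r)$.

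The argument of \cite{GM1} fixes the quasi-momentum $\alpha$ and uses the theta function methods of \cite{M1,M2}. We average over $\alpha$ from the start, and show that the values $|m+\alpha|^2$ then have Poisson correlations up to order $d+1$. Such averaging has been used for variances by Cheng, Lebowitz and Major \cite{CLM}, and, with the lattice in place of $\alpha$, for higher correlations by VanderKam \cite{V}. The main difficulty lies in nearly dependent tuples of lattice points, whose count at order $d+1$ diverges logarithmically unless the curvature of the sphere is exploited.

Section \ref{sec:mom} sets up the Duhamel expansion. The lattice point correlations are established in Section \ref{sec:cor} and converted into mean value theorems for resolvent sums in Section \ref{sec:mean}. Theorem \ref{thm1} is proved in Section \ref{sec:orders}, and Section \ref{sec:four} contains the comparison with the linear Boltzmann equation. Sections \ref{sec:error} and \ref{sec:div} prove Theorems \ref{thm2} and \ref{thm3}.

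Throughout, $R=1/r$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Implied constants may depend on $d,\scrL,W,t,a,b$, and $C$ denotes a constant whose value may change.

\section{Momentum representation and Duhamel's principle}\label{sec:mom}

We use as momentum variable $r$ times the Fourier variable. Let $\tilde a(\eta,p)$ be the Fourier transform of $a$ in its first argument. Then $\Op_r(a)$ has kernel $r^{-d^2/2}\tilde a(r^{-d}(q-q'),\frac12(q+q'))$, and $r^{-d}H_{r,\lambda}$ acts by
\[
f(q)\mapsto r^{-d}E_qf(q)+\lambda\sum_{k\in r\scrL^*}\hat W(k)f(q-k),
\]
where $\scrL^*$ is the dual lattice. This operator preserves each coset $p+r\scrL^*$. After subtraction of $r^{-d}E_p$, its restriction to that coset is the operator $H_p=D_p+\lambda\scrW$ on $\ell^2(r\scrL^*)$. Here $D_p$ is multiplication by
\[
D_p(k)=r^{-d}(p\cdot k+E_k),
\]
and $\scrW$ has matrix $\hat W(k-k')$ and norm $O(r^{-d})$. Put $\psi_p=\e(-tH_p)\delta_0$.

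\begin{lem}\label{lem:bloch}
With $p^\pm=p\pm\frac12r^d\eta$,
\begin{equation}\label{bloch}
I_r(\lambda)=\iint\tilde a(\eta,p)\,\e(-t\eta\cdot p)\sum_{k\in r\scrL^*}\overline{\tilde b(\eta,p+k)}\,\psi_{p^+}(k)\overline{\psi_{p^-}(k)}\,\d p\,\d\eta+O(r^\infty).
\end{equation}
This holds uniformly for real $\lambda$, and also for each Taylor coefficient.
\end{lem}

\begin{proof}
Writing out the kernels gives \eqref{bloch} with a double sum over $k,k'$ of
\[
\overline{\tilde b(\eta+r^{-d}(k-k'),p+\tfrac12(k+k'))}\,\psi_{p^+}(k)\overline{\psi_{p^-}(k')}.
\]
If $k\neq k'$, then $r^{-d}(k-k')$ is a non-zero element of $r^{1-d}\scrL^*$. For fixed $k-k'$ apply Cauchy-Schwarz in $k$, noting that $\|\psi_p\|=1$ and that its $\ell$th Taylor coefficient has norm $O(r^{-d\ell})$. By the rapid decay of $\tilde a$ and $\tilde b$, these terms contribute $O(r^\infty)$.
\end{proof}

Write $\psi_p=\sum_\ell\lambda^\ell\psi_p^{(\ell)}$ and $k_0=0$. For $\ell\geq1$, Duhamel's principle gives
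\begin{equation}\label{duhamel}
\psi_p^{(\ell)}(k_\ell)=(-1)^\ell\sum_{k_1,\dots,k_{\ell-1}}\prod_{j=1}^\ell\hat W(k_j-k_{j-1})\;\Phi\big(D_p(k_0),\dots,D_p(k_\ell)\big),
\end{equation}
where
\begin{equation}\label{Phi}
\begin{split}
\Phi(x_0,\dots,x_\ell)&=(2\pi\i)^\ell\int_{u_0+\dots+u_\ell=t,\ u_j\geq0}\e\Big(-\sum_ju_jx_j\Big)\d u\\
&=\frac1{2\pi\i}\int_{\Im z=1}\frac{\e(-tz)\,\d z}{\prod_j(x_j-z)}.
\end{split}
\end{equation}
We also record that $D_{p^\pm}(k)=D_p(k)\pm\frac12\eta\cdot k$.

\section{Correlations of lattice points near a sphere}\label{sec:cor}

We write $\vol(v_1,\dots,v_j)$ for the $j$-dimensional volume of the parallelepiped spanned by the $v_l$, and use the same notation for the columns of a matrix. The symbol $\sum^*$ denotes a sum over tuples of distinct non-zero elements of $r\scrL^*$.

\begin{lem}\label{lem:dist}
Let $X\geq1$ and $0<\theta\leq1$. Let $V\subset\RR^d$ be a subspace of dimension $m\leq d-2$, spanned by integer vectors of length at most $X$. Then
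\[
\sum_{\substack{n\in\ZZ^d,\ |n|\leq X\\0<\dist(n,V)\leq\theta X}}\frac1{\dist(n,V)}\ll X^{d-1}\Big(\theta+\frac{\log2X}X\Big).
\]
\end{lem}

\begin{proof}
Let $g\leq X^m$ be the covolume of $V\cap\ZZ^d$. Each coset of this lattice has $O(X^m/g)$ points of length at most $X$. The projection of $\ZZ^d$ to $V^\perp$ has covolume $1/g$ and all successive minima at most $1$. It therefore has $O(g(\tau+\tau^{d-m}))$ non-zero points of length at most $\tau$, and its first minimum is $\gg1/g$. Dyadic summation in $\tau$ gives the bound $X^m(\log2g+(\theta X)^{d-m-1})$.
\end{proof}

We will also use the equidistribution of large spheres; see \cite{EM} and \cite[Section 5]{MS}. For $u\in S^{d-1}$, let $a_T(u)$ be the linear map that multiplies $u$ by $T^{d-1}$ and $u^\perp$ by $T^{-1}$. If $u$ is uniformly distributed, then the law of $(u,a_T(u)\ZZ^d)$ converges, as $T\to\infty$, to the product of the uniform measure and the Haar probability measure on unimodular lattices.

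Fix $P\geq1$. For $k=(k_1,\dots,k_j)$ with all $|k_l|\leq P$, let $w(k)$ be the Lebesgue measure of
\[
\{|p|\leq P:\ |D_p(k_l)|\leq P\text{ for }l=1,\dots,j\},
\]
and put $w(k)=0$ for all other $k$.

\begin{prop}\label{prop:deg}
For $1\leq j\leq d$ we have $\sum^*_kw(k)\ll_P1$ and
\[
\lim_{\delta\to0}\limsup_{r\to0}\sideset{}{^*}\sum_{\vol(k)\leq\delta}w(k)=0.
\]
\end{prop}

\begin{proof}
Write $\scrL^*=M\ZZ^d$ and $k_l=rMn_l$, so that $|n_l|\ll R$. If $k_1,\dots,k_m$ are linearly independent, the first $m$ conditions confine $p$ to a set of measure
\begin{equation}\label{slab}
\ll r^{dm}/\vol(k_1,\dots,k_m)\asymp r^{m(d-1)}/\vol(n_1,\dots,n_m).
\end{equation}

\emph{Step 1: tuples of rank $m\leq d-1$.} As in \cite{Ka}, we sort these by their row lattice. Reorder the tuple so that $N=(n_1,\dots,n_m)$ has maximal volume. Let $\Gamma\subset\ZZ^m$ be the lattice generated by the rows of $N$, and let $h$ be its index. By Cramer's rule, each remaining $n_l$ equals $Nc$ for some $c\in\Gamma^*\cap[-1,1]^m$.

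For fixed $N$ and $p$, at most $O(h^{1-1/m})$ such $c$ satisfy $|D_p(rMNc)|\leq P$. Indeed, $\Gamma^*$ has $O(h)$ points in any bounded cube and contains a vector $c_0\neq0$ of length $O(h^{-1/m})$. The possible $c$ therefore lie on $O(h^{1-1/m})$ progressions of step $c_0$. Along each of these, $D_p$ is a quadratic polynomial with leading coefficient $\gg r^{2-d}\geq1$, so it lies in $[-P,P]$ only $O(1)$ times.

Next choose a reduced basis $b_1,\dots,b_m$ of $\Gamma$, and let $N'$ be the matrix of coordinates of the rows of $N$ in this basis. Then $\vol(N)=h\vol(N')$. The columns of $N'$ are non-zero, of lengths at most $X_l=CR/|b_l|$, and $\prod_lX_l\asymp R^m/h$. We apply Lemma \ref{lem:dist} to these columns in order of increasing $X_l$, and obtain
\[
\sum_N\frac{r^{m(d-1)}}{\vol(N)}\ll\frac{r^{m(d-1)}}h\prod_lX_l^{d-1}\ll h^{-d}.
\]
Hence the tuples belonging to $\Gamma$ contribute $O(h^{-s})$, where
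\[
s=d-(j-m)(1-\tfrac1m)\geq m+\tfrac{d-m}m>m .
\]
Since $\sum_\Gamma h^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-m+1)$, the total is bounded, and it suffices to prove the second assertion for each fixed $\Gamma$.

If $\vol(k_1,\dots,k_m)\leq\theta$, then one of the Gram-Schmidt lengths of $N$ is $O(\theta^{1/m}R)$. By Lemma \ref{lem:dist} such tuples contribute $O_\Gamma(\theta^{1/m})+o(1)$. This settles the case $m=j$. If $m<j$, there are finitely many choices for the vector $c$ with $n_j=Nc$, and $w(k)\neq0$ forces
\[
\Big|\sum_{l\leq m}c_lk_l\Big|^2-\sum_{l\leq m}c_l|k_l|^2=O(r^d).
\]
The left side is a non-zero polynomial in $k_1,\dots,k_m$, because $c$ is neither $0$ nor a standard basis vector. So only $o(R^{dm})$ matrices $N$ occur. By \eqref{slab}, those with $\vol(k_1,\dots,k_m)>\theta$ contribute $o(1)$. Now let $\theta\to0$.

\emph{Step 2: tuples of rank $d$.} Here $j=d$, and $N=(n_1,\dots,n_d)$ is invertible with $\|N^{-1}\|\ll R^{d-1}$. The bound \eqref{slab} is comparable to the measure of the set of $s\in\RR^d$ with $|\sum_ls_lk_l|\leq r^d$, and every such $s$ satisfies $|s|\ll1$. If $w(k)\neq0$, a linear combination of the conditions on $p$ shows that moreover $\sum_ls_l|k_l|^2=O(r^d)$. Hence these tuples contribute $\ll\int_{|s|\leq C}Z(s)\,\d s$, where $Z(s)$ counts the invertible integer matrices $N$ with
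\begin{equation}\label{Z}
\|N\|\ll R,\qquad|Ns|\ll r^{d-1},\qquad\sum_ls_l|k_l|^2=O(r^d).
\end{equation}

For fixed $\theta\in(0,1]$, the region $|s|\leq r^d/\theta$ has measure $O_\theta(r^{d^2})$, and there are $O(R^{d^2})$ matrices. It thus contributes $O_\theta(1)$. If we impose $\vol(k)\leq\delta$, its contribution tends to zero as $r\to0$ and then $\delta\to0$.

Now let $s=\sigma u$ with $|u|=1$ and $\varepsilon=r^d/\sigma\leq1$. Let $A_u$ multiply $u$ by $r/\varepsilon$ and $u^\perp$ by $r$, so that the lattice $A_u\ZZ^d$ has covolume $\sigma$. By \eqref{Z}, the matrix $Y=NA_u$ is bounded, its rows are independent vectors of this lattice, and
\[
\scrP(u,Y):=\sum_lu_l\,|MY(1-uu^{\mathrm t})e_l|^2=O(\varepsilon).
\]
The polynomial $\scrP$ does not vanish identically for $|u|=1$, as one sees by taking all $u_l>0$. So the set of $(u,Y)$ with $\|Y\|\leq C$ and $|\scrP|\leq\rho$ has measure $O(\rho^\kappa)$ for some $\kappa>0$.

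Let $\mu$ be the last successive minimum of $A_u\ZZ^d$. If $Z(s)\neq0$ then $\mu\ll1$, so $Z(s)\ll\sigma^{-d}$ in all cases. If $\mu\leq\rho\ll1$, then attaching a fundamental cell to each row gives
\[
Z(s)\ll\sigma^{-d}\,\big|\{\|Y\|\leq C:\ |\scrP(u,Y)|\leq C(\varepsilon+\rho)\}\big|.
\]
If $\mu>\rho$, the dual lattice has a non-zero vector of length $O(1/\rho)$. In other words, some $m\in\ZZ^d\setminus\{0\}$ with $|m|\ll r/(\varepsilon\rho)$ lies within $O(r/\rho)$ of the line $\RR u$. The set of such $u$ has measure
\[
\ll\sum_{0<|m|\ll r/(\varepsilon\rho)}\Big(\frac r{\rho|m|}\Big)^{d-1}\ll\sigma\rho^{-d}.
\]
Taking $\rho=\sigma^{1/2d}$ and decreasing $\kappa$, we arrive at
\begin{equation}\label{Zbound}
\sigma^d\int_{S^{d-1}}Z(\sigma u)\,\d u\ll(r^d/\sigma)^\kappa+\sigma^\kappa .
\end{equation}
Integration against $\d\sigma/\sigma$ proves the first assertion. It also shows that the region $r^d/\theta\leq|s|\leq\theta$ contributes $O(\theta^\kappa)$.

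It remains to show that the left side of \eqref{Zbound} tends to zero for fixed $\sigma$. For a lattice $\Lambda$ of covolume $\sigma$, let $F_\rho(u,\Lambda)$ count the invertible $Y$ with rows in $\Lambda$ such that $\|Y\|\leq C$ and $|\scrP(u,Y)|\leq\rho$. This function is bounded and upper semicontinuous, and $Z(\sigma u)\leq F_\rho(u,A_u\ZZ^d)$ for small $r$. Since $A_u=\sigma^{1/d}a_T(u)$ with $T=\varepsilon^{-1/d}$, equidistribution bounds the upper limit by a constant times the mean of $F_\rho$. As $\rho\to0$ this decreases to the mean of $F_0$. That mean is zero: for almost every $u$, the polynomial $\scrP(u,\cdot)$ is homogeneous and non-zero, so it vanishes only on a null subset of each non-zero level set of the determinant.
\end{proof}

\begin{prop}\label{prop:cor}
For $1\leq j\leq d$ and continuous $f$ of compact support,
\begin{multline*}
\lim_{r\to0}\int\sideset{}{^*}\sum_{k_1,\dots,k_j}f\big(p,(D_p(k_l),p+k_l)_{l\leq j}\big)\,\d p\\
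=\iint f\big(p,(\xi_l,q_l)_{l\leq j}\big)\prod_{l=1}^j\d\xi_l\,\sigma_{E_p}(\d q_l)\,\d p.
\end{multline*}
\end{prop}

\begin{proof}
On the right side the vectors $q_l-p$ are almost surely independent. By Proposition \ref{prop:deg} we may therefore assume that $\vol(k)\geq\delta$ on the support of $f$. Then $p\mapsto(p\cdot k_l+E_{k_l})_l$ is a uniformly non-degenerate affine map onto $\RR^j$. Hence, uniformly in $k$,
\[
r^{-dj}\int f\,\d p\to\iint f\big(p,(\xi_l,p+k_l)_l\big)\prod_l\delta(p\cdot k_l+E_{k_l})\,\d\xi_l\,\d p .
\]
The limit is continuous in $k$, and the sum over $k$ is a Riemann sum.
\end{proof}

\section{Mean value theorems for resolvent sums}\label{sec:mean}

Let $\Omega=\RR\times\RR^d/\scrL^*$, with Lebesgue measure. To $(E,\alpha)\in\Omega$ we attach the points $q\in r(\scrL^*+\alpha)$ and the rescaled energies $\xi_q=r^{-d}(E_q-E)$. We put
\[
\Xi(f)=\sum_qf(\xi_q,q),\qquad N_j=\#\{q:\ |q|\leq3P,\ |\xi_q-j|\leq1\}\quad(j\in\ZZ).
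\]
A function on $\Omega$ is also regarded as a function on the ball $\Omega_P=\{|p|\leq P\}$, by setting $(E,\alpha)=(E_p,p/r)$. The two spaces are related by the identity
\begin{equation}\label{unfold}
\int_\Omega\sum_qF(E,\alpha,q)\,\d E\,\d\alpha=\int_{\RR^d}\int_\RR F(E_p-r^d\xi,p/r,p)\,\d\xi\,\d p .
\end{equation}
Together with Proposition \ref{prop:deg}, it gives
\begin{equation}\label{moment}
\|N_j\|_{L^{d+1}(\Omega)}\ll P^C ,
\end{equation}
and the left side is independent of $j$. The polynomial dependence on $P$ follows from the case $P=1$ on replacing $r$ by $r/P$. Next, let $g^*(E,\alpha)=\sup_{|x|\leq1}|g(E+r^dx,\alpha)|$. Then \eqref{unfold} and H\"older's inequality yield
\begin{equation}\label{transfer}
\int_{\Omega_P}|g|^d\leq\int_\Omega N_0\,(g^*)^d\ll P^C\|g^*\|^d_{L^{d+1}(\Omega)}.
\end{equation}

Let $\Pi_E$ be a Poisson process on $\RR\times\RR^d$ with intensity $\d\xi\,\sigma_E(\d q)$, taken to be empty for $E\leq0$.

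\begin{cor}\label{cor:mom}
Let $f_1,\dots,f_n$ be continuous, compactly supported in $q$, and $O(\langle\xi\rangle^{-2})$. If $n\leq d+1$ and $h_l\in L^n(\RR)$, then as $r\to0$
\[
\int_\Omega\prod_l\big(\Xi(f_l)+h_l(E)\big)\to\int_\RR\EE\prod_l\big(\Pi_E(f_l)+h_l(E)\big)\,\d E .
\]
If $n\leq d$, $h_l\in L^n(\Omega_P)$ and $h_0$ is bounded, then
\[
\int_{\Omega_P}h_0\prod_l\big(\Xi(f_l)+h_l\big)\to\int_{\Omega_P}h_0\,\EE\prod_l\big(\Pi_{E_p}(f_l)+f_l(0,p)+h_l\big)\,\d p,
\]
and here the $f_l$ may also depend continuously on $p$.
\end{cor}

\begin{proof}
By \eqref{moment}, \eqref{transfer} and H\"older's inequality we may take all functions continuous with compact support. Sort the terms of the product according to which points coincide, and apply Proposition \ref{prop:cor}, using \eqref{unfold} for the first statement.
\end{proof}

We call a non-negative family $g_r$ \emph{uniformly integrable} if
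\[
\lim_{K\to\infty}\limsup_{r\to0}\int g_r\one_{g_r>K}=0 .
\]
The proof of the next lemma uses a translation argument of the kind familiar from stationary hyperplane processes \cite{Kr}.

\begin{lem}\label{lem:UI}
$N_0^{d+1}$ is uniformly integrable on $\Omega$.
\end{lem}

\begin{proof}
Write $N_0^{d+1}$ as a count of tuples $(q_0,\dots,q_d)$. On $\{N_0>K\}$, the tuples with a repetition contribute $O(1/K)$. Tuples of distinct points with $\vol(q_1-q_0,\dots,q_d-q_0)\leq\delta$ contribute arbitrarily little for small $\delta$, by Proposition \ref{prop:deg}.

For the other tuples, we average over the measure-preserving translations $(E,\alpha)\mapsto(E+r^dv_0,\alpha+r^{d-1}v)$ with $|(v_0,v)|\leq T$. Such a translation changes $\xi_q$ by $v\cdot q-v_0+O(r^dT^2)$. So a given tuple is counted only for a set of $(v_0,v)$ of measure $O_\delta(1)$. Let $f$ be a continuous cut-off that equals $1$ for $|q|\leq4P$, $|\xi|\leq CT$, and is supported in twice that set. The contribution of these tuples is
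\[
\ll_\delta T^{-d-1}\int_\Omega\Xi(f)^{d+1}\one_{\Xi(f)>K}.
\]
Put $h(E)=\EE\,\Pi_E(f)=O(T)$. If $K\geq2\sup h$, the integrand is at most $4(\Xi(f)-h)^2\Xi(f)^{d-1}$. By Corollary \ref{cor:mom} the integral of this has a limit of size $O(T^d)$. Now let $T\to\infty$.
\end{proof}

Let $\varphi$ be a continuous function with values in a Hilbert space, supported in $|q|\leq3P$, with $|\varphi|\ll1$. Define
\[
s_\varphi(z)=\sum_q\frac{\varphi(q)}{\xi_q-z},\qquad s^0_\varphi(z)=\int\frac{\varphi(q)\,\d q}{E_q-E-r^dz},\qquad s_\varphi^\pm=\int\frac{\varphi(q)\,\d q}{E_q-E\mp\i0},
\]
and, for $Y\geq1$,
\[
M_j(Y)=\sup\big\{|s_\varphi(z)-s^0_\varphi(z)|:\ |\Re z-j|\leq1,\ |\Im z|\geq Y\big\}.
\]

\begin{prop}\label{prop:mean}
The following hold on $\Omega_P$, uniformly in $j\in\ZZ$ and $x\in\RR$.
\begin{enumerate}
\item[(a)] $N_j$, $M_j(1)$ and $s_\varphi(x\pm\i)$ have $L^d$ norm $O(P^C)$.
\item[(b)] $N_j^d$ and $M_j(1)^d$ are uniformly integrable.
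\item[(c)] With $\gamma=1$ for $d=2$ and $\gamma=2$ for $d\geq3$,
\[
\limsup_{r\to0}\int M_j(Y)^d\ll P^CY^{-\gamma d/(d+1)}.
\]
The same bound holds with $|s_\varphi(\pm\i Y)-s_\varphi^\pm|$ in place of $M_j(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{transfer} it suffices to work in $L^{d+1}(\Omega)$, where $j$ and $x$ can be translated to $0$. As a function of $E+r^dz$, the sum $s_\varphi$ is the Cauchy transform of the measure $r^d\sum_q\varphi(q)\delta_{E_q}$. Likewise $s_\varphi^0$ is the Cauchy transform of the bounded, compactly supported density $\int\varphi\,\d\sigma_E$.

We use the theorems of M.~Riesz and of Hardy and Littlewood: for $1<m<\infty$, the non-tangential maximal function of the Cauchy transform is bounded on $L^m(\RR)$, also for functions with values in a Hilbert space \cite{St}. Apply this, for each $\alpha$, to the Poisson integral of the difference of the two measures at height $r^dY/2$. It gives
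\[
\|M_0(Y)^*\|_{d+1}\ll\|\Xi(f_Y)-h_r\|_{d+1},\qquad f_Y(\xi,q)=\frac{Y\varphi(q)}{Y^2+4\xi^2},
\]
where $h_r(E)$ is the $\alpha$-average of $\Xi(f_Y)$. The same holds for $s_\varphi$ itself with $h_r$ omitted. So (a) follows from \eqref{moment}.

For (b), divide the energy axis into intervals of length $r^d$, and split $s_\varphi$ according to whether the interval containing $E_q$ holds more than $K$ of the points with $|q|\leq3P$. By Lemma \ref{lem:UI}, the maximal function of the crowded part is small in $L^{d+1}$ for large $K$ and small $r$. The maximal functions of the other part and of $s_\varphi^0$ are $O_K(1)$ in $L^{d+2}$.

For (c), note that $h_r\to h=\EE\,\Pi_E(f_Y)$ in $L^{d+1}(\RR)$, and that
\[
|\Xi(f_Y)-h|^{d+1}\leq|\Xi(f_Y)-h|^{2\gamma}\big(\Xi(|f_Y|)+|h|\big)^{d+1-2\gamma}.
\]
After uniform approximation of $\varphi$ by functions with finite-dimensional range, the right side is a polynomial of degree $d+1$ to which Corollary \ref{cor:mom} applies. Its Poisson expectation is $O(P^CY^{-\gamma})$, because $\int|f_Y|^m\,\d\xi\,\d\sigma_E\ll P^CY^{1-m}$. Finally, $s_\varphi^0(\pm\i Y)\to s^\pm_\varphi$ in $L^{d+1}(\d E)$, and hence in $L^d(\Omega_P)$.
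\end{proof}

\section{Orders up to \texorpdfstring{$d+1$}{d+1}}\label{sec:orders}

\begin{proof}[Proof of Theorem \ref{thm1}]
The case $n=0$ is immediate from \eqref{bloch}. Let $1\leq n\leq d+1$, and consider the contribution of $\psi^{(\ell)}_{p^+}\overline{\psi^{(n-\ell)}_{p^-}}$. Put $q_0=q_n=p$ and
\[
F=\tilde a(\eta,p)\,\e(-t\eta\cdot p)\,\overline{\tilde b(\eta,q_\ell)}\prod_{j=1}^n\hat W(q_j-q_{j-1}),
\]
which is a Schwartz function of $\eta,p,q_1,\dots,q_{n-1}$. Put also $\theta(q)=\frac12\eta\cdot(q-p)$. For $0<\ell<n$, by \eqref{duhamel} and \eqref{Phi}, the contribution is the integral over $\Im z=\Im z'=1$ of $(-1)^n(2\pi)^{-2}\e(-tz)\overline{\e(-tz')}$ times
\begin{equation}\label{inner}
\iint\sum_{q_1,\dots,q_{n-1}}\frac{F\;\d p\,\d\eta}{\prod_{j=0}^\ell(\xi_{q_j}+\theta(q_j)-z)\prod_{j=\ell}^n(\xi_{q_j}-\theta(q_j)-\overline{z'})}.
\end{equation}
For $\ell=n$ or $\ell=0$ there is only one product in the denominator, and one contour integral. We call the indices $j\notin\{0,\ell,n\}$ \emph{interior}.

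\emph{Step 1: domination.} A partition of unity and Fourier series give an expansion, convergent in $\scrS$,
\[
F=\sum_\nu\beta_\nu\,\varphi_{\nu,0}(\eta,p)\prod_{j=1}^{n-1}\varphi_{\nu,j}(q_j).
\]
Here the $\varphi_{\nu,j}$ are smooth, bounded by $1$ and supported in the ball of radius $P_\nu\geq1$, and $\sum_\nu|\beta_\nu|P_\nu^C<\infty$ for every $C$. For each $\nu$, the sum in \eqref{inner} factors into $n-1\leq d$ single sums.

An interior sum with $j<\ell$ differs from $s_\varphi(z)$ by
\[
O\Big(P^C\sum_lN_l\langle l-\Re z\rangle^{-2}\Big).
\]
It therefore has $L^d(\Omega_P)$ norm $O(P^C)$, by Proposition \ref{prop:mean}(a). The same holds for $j>\ell$. The sum over $q_\ell$ has norm $\ll P^C\sum_l\langle l-\Re z\rangle^{-1}\langle l-\Re z'\rangle^{-1}$. By H\"older's inequality, the term $\nu$ of \eqref{inner} is
\begin{equation}\label{dom}
\ll|\beta_\nu|P_\nu^C\,\frac{\log(2+|z-z'|)}{|z|\,|z'|\,\langle z-z'\rangle},
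\end{equation}
uniformly in $r$. For $\ell=0,n$ the bound is $|\beta_\nu|P_\nu^C|z|^{-2}$. These bounds are integrable and summable, so we may take the limit with $\nu,z,z',\eta$ fixed.

\emph{Step 2: the limit.} Write an interior sum with $j<\ell$ as $s_\varphi(\i Y)+\Xi(f)$, where
\[
f(\xi,q)=\varphi(q)\Big(\frac1{\xi+\theta(q)-z}-\frac1{\xi-\i Y}\Big).
\]
Do the same, with $-\i Y$, for $j>\ell$. By Proposition \ref{prop:mean}(c), replacing $s_\varphi(\pm\i Y)$ by $s_\varphi^\pm$ causes an error that vanishes as $r\to0$ and then $Y\to\infty$. Corollary \ref{cor:mom} now applies. In the limit each interior sum becomes
\begin{equation}\label{three}
s_\varphi^\pm+f(0,p)+\Pi_{E_p}(f),
\end{equation}
and the sum over $q_\ell$ becomes an expression of the same form without the first term.

Multiply out and take expectations. The joint cumulant of any collection of the variables $\Pi_{E_p}(f)$ is the integral of the product of the corresponding $f$ against $\d\xi\,\sigma_{E_p}(\d q)$. For a single interior index this is zero, since both poles of $f$ lie in the same half-plane. In every other cumulant, and in $f(0,p)$, the terms $(\xi\mp\i Y)^{-1}$ drop out as $Y\to\infty$. A cumulant that involves only interior indices on one side of $\ell$ vanishes, again by Cauchy's theorem.

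Summing over $\nu$, we find that the limit of \eqref{inner} is a sum over all ways of doing one of the following with each $q_j$, $0<j<n$:
\begin{enumerate}
\item[(i)] integrating it against $(E_{q_j}-E_p\mp\i0)^{-1}\d q_j$, provided $j$ is interior;
\item[(ii)] setting it equal to $y_1=p$, with energy variable $\xi_1=0$;
\item[(iii)] setting it equal to one of the new momenta $y_2,\dots,y_k$, with energy variables $\xi_2,\dots,\xi_k$, which are integrated against $\d\xi_l\,\sigma_{E_p}(\d y_l)$.
\end{enumerate}
Each new momentum must occur in both products in \eqref{inner}. Labelling the new momenta accounts for a factor $1/(k-1)!$.

\emph{Step 3: identification.} Together with the signs in \eqref{duhamel}, the integrations (i) between two consecutive on-shell momenta produce the coefficients \eqref{born} of $-T$. Each of the two factors $\psi_{p^\pm}$ thus yields a sequence as in \eqref{amp}, and the two sequences have a common end point $m$. By \eqref{Phi}, the contour integral attached to a sequence with $N$ steps is
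\[
(2\pi\i)^N\int_{u_1+\dots+u_k=t}\prod_{j=1}^k\frac{u_j^{\mu_j-1}}{(\mu_j-1)!}\,\e\big(-u_j(\xi_j\pm\theta(y_j))\big)\,\d u.
\]
By Plancherel's theorem, integration over $\xi_2,\dots,\xi_k$ identifies the times $u_j$ of the two sequences. The remaining phases combine with $\e(-t\eta\cdot p)$ to give $\e(-\eta\cdot X)$, where $X=\sum_ju_jy_j$. Finally,
\begin{equation}\label{planch}
\int\tilde a(\eta,y_1)\,\e(-\eta\cdot X)\,\overline{\tilde b(\eta,y_m)}\,\d\eta=\int a(x-X,y_1)\,\overline{b(x,y_m)}\,\d x .
\end{equation}
Summing over $\ell$, we obtain the coefficient of $\lambda^n$ in \eqref{Ldef}.
\end{proof}

\section{Order four}\label{sec:four}

The following comparison is implicit in the Bessel function formulae of \cite{GM2}. We include the short calculation.

\begin{lem}\label{lem:four}
We have $L_n=L_n^\LB$ for $n\leq3$. Moreover, with $x_s=x-sy-(t-s)y'$,
\begin{multline}\label{four}
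\big(L_4(t)-L_4^\LB(t)\big)a(x,y)=(2\pi)^4\int_0^t\!\!\int|\hat W(y-y')|^4\\
\times\big[s^2a(x_s,y)-2s(t-s)\,a(x_s,y')\big]\,\sigma_{E_y}(\d y')\,\d s.
\end{multline}
\end{lem}

\begin{proof}
Put $w_{jl}=-2\pi\i\,T(y_j,y_l)$. Summing over immediate repetitions in \eqref{amp} gives the factor $\prod_j\exp(u_jw_{jj})$. By the optical theorem, its squared modulus is the usual loss factor in the collision series of the linear Boltzmann equation.

Among the sequences without immediate repetitions, those that visit each index once reproduce that collision series. The others affect $|g_m^{(k)}|^2$ only from order five on, unless $k=2$. In that case the amplitudes are $w_{21}(1+u_1u_2w_{12}w_{21}+\cdots)$ for $m=2$, and $u_1w_{12}w_{21}+\cdots$ for $m=1$. Since $w_{12}w_{21}=-4\pi^2\lambda^2|\hat W(y_1-y_2)|^2+O(\lambda^3)$, this gives \eqref{four}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}, assuming Theorem \ref{thm2}]
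The first statement follows from Theorem \ref{thm1} and Lemma \ref{lem:four}. If $W\neq0$, there are $y\neq y'$ of equal length with $\hat W(y-y')\neq0$. Take $a$ and $b$ to be Gaussians in $x$ times non-negative bump functions near $y'$ and $y$ respectively, with disjoint supports. Then \eqref{four} gives $\langle(L_4(t)-L_4^\LB(t))a,b\rangle<0$. For $d\geq3$ the Born series converges uniformly for small $\lambda$ \cite[Section 4]{GM2}, so $\langle L^\LB(t)a,b\rangle$ is analytic near $\lambda=0$. Theorems \ref{thm1} and \ref{thm2} complete the proof.
\end{proof}

\section{Error terms}\label{sec:error}

We now prove Theorem \ref{thm2}. Let $d\geq3$, $W\neq0$ and $0<|\lambda|\leq1$. We will expand the resolvent only at those energies where its Neumann series converges, and control the remaining energies by a spectral measure.

\subsection{Preliminaries}
We have $|I_r(\lambda)|\leq\|a\|_2\|b\|_2$. By a dyadic partition of unity it therefore suffices to treat $\tilde a$ supported in $|p|,|\eta|\leq P/2$, provided we also bound the left side of \eqref{eq:thm2} by $P^C|\lambda|^{d+1}$ times a Schwartz seminorm of $a$. That bound is trivial if $|\lambda|\gg P^{-C}$, so we may take $|\lambda|$ smaller than any fixed multiple of a negative power of $P$.

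In this section, implied constants may depend polynomially on $P$. We introduce a large integer $L$, and all estimates for integrals over $\Omega_P$ refer to the upper limit as first $r\to0$ and then $L\to\infty$. A term is \emph{negligible} if this limit is zero. The symbol $o(\lambda^m)$ denotes a quantity that is $O(P^C|\lambda|^m)$, and is $o(|\lambda|^m)$ as $\lambda\to0$ for fixed $P$.

We use the Birman-Schwinger factorisation. Put
\[
g_q(x)=\langle x\rangle^{-d-2}\e(q\cdot x)\in L^2(\RR^d),
\]
define $\Gamma:\ell^2(r\scrL^*)\to L^2(\RR^d)$ by $\Gamma\delta_k=g_{p+k}$, and let $J$ be multiplication by $\langle x\rangle^{2d+4}W(x)$. Then $\scrW=\Gamma^*J\Gamma$, and $\|\Gamma\|^2\ll r^{-d}$ by Parseval's identity. With $G(z)=(H_p-z)^{-1}$ and $S(z)=\Gamma(D_p-z)^{-1}\Gamma^*$, we have
\begin{equation}\label{BS}
G(z)\Gamma^*=(D_p-z)^{-1}\Gamma^*(1+\lambda JS(z))^{-1}\quad\text{if }\|\lambda JS(z)\|\leq\tfrac12 .
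\end{equation}

We apply Section \ref{sec:mean} to the Hilbert-Schmidt valued function $\varphi(q)=\chi(q)\langle\,\cdot\,,g_q\rangle g_q$, where $\chi$ is a smooth cut-off equal to $1$ on $|q|\leq2P$. For $|\Re z|\leq L+1$ and small $r$ we have $\|S(z)-s_\varphi(z)\|\ll r^d\|\Gamma\|^2\ll1$. Since $d\geq3$, the density $\int\varphi\,\d\sigma_E$ is H\"older continuous on $\RR$, so $s_\varphi^0$ is bounded. Thus, for $|j|\leq L$ and some $C_P\ll P^C$,
\[
\|S(z)\|\leq C_P+M_j(Y)\qquad(|\Re z-j|\leq1,\ \Im z\geq Y).
\]

Put $c=1/(4\|J\|)$ and assume $|\lambda|C_P\leq c$. Let $Y_j$ be the least $Y\in\{1,2,4,\dots\}$ with $|\lambda|M_j(Y)\leq c$. Call $j$ \emph{good} if $Y_j=1$, and \emph{bad} otherwise. By Proposition \ref{prop:mean} and Chebyshev's inequality, the set where $j$ is bad has measure $o(\lambda^d)$, and $\{Y_j>Y\}$ has measure $O(|\lambda|^dY^{-3/2})$. Hence the complement of
\[
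\Omega'=\{p\in\Omega_P:\ Y_j\leq L\text{ for all }|j|\leq L\}
\]
has negligible measure, and, uniformly in $j$,
\begin{equation}\label{Ybound}
\int_{\Omega'}Y_j\one_{j\text{ bad}}\,\d p=o(\lambda^d).
\end{equation}

Let $v=\scrW\delta_0=\Gamma^*Jg_p$. From $G(z)\delta_0=(-\delta_0+\lambda G(z)v)/z$ we get
\begin{equation}\label{split}
\psi_p-\delta_0=\frac\lambda{2\pi\i}\int_{\Im z=1}\e(-tz)\,G(z)v\,\frac{\d z}z=\psi^{\rm g}+\psi^{\rm b}+\psi^{\rm f}.
\end{equation}
The three parts correspond to $\Re z\in[j,j+1]$ with, respectively, $|j|\leq L$ good, $|j|\leq L$ bad, and $|j|>L$. We will use the weights and exponents
\[
\omega_l=\sum_{j\in\ZZ}\frac1{\langle j\rangle\langle l-j\rangle}\ll\frac{\log(2+|l|)}{\langle l\rangle},\qquad\vartheta_m=\frac{2d}{2m-1}\quad(1\leq m\leq d).
\]
Note that $\vartheta_m>1$, and that $\vartheta_m$ and $\vartheta_{d+1-m}$ are conjugate. We write $\|\cdot\|_\vartheta$ for the norm of $L^\vartheta(\Omega_P;\ell^2)$.

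\subsection{The bad and far parts}

\begin{lem}\label{lem:bad}
On $\Omega'$, the term $\psi^{\rm f}$ is uniformly negligible, and
\[
\|\psi^{\rm b}\|_2^2=o(\lambda^{d+1}),\qquad\|\psi^{\rm b}\|_{\vartheta_d}=o(\lambda^d),\qquad\int|\psi^{\rm b}(0)|\,\d p=o(\lambda^{d+1}).
\]
\end{lem}

\begin{proof}
Let $\nu$ be the spectral measure of $H_p$ for the vector $v$. For $y\geq Y_j$, \eqref{BS} gives $|\langle G(j+\i y)v,v\rangle|\ll1/|\lambda|$, and therefore
\begin{equation}\label{nu}
\nu([j-y,j+y])\ll y/|\lambda|\qquad(y\geq Y_j).
\end{equation}
Each part of \eqref{split} has the form $\lambda\beta(H_p)v$. For $\psi^{\rm f}$ we have
\[
|\beta(x)|\ll\frac{\log(L+|x|)}{L+|x|}.
\]
Using \eqref{nu} with $j=0$ and dyadic $y\geq L$, we find $\|\psi^{\rm f}\|^2\ll L^{-1}\log^2L$.

For $\psi^{\rm b}$ we have $|\beta|\ll\omega_lb_l$ on $[l,l+1]$, where $b_l\in[0,1]$ is the proportion of the sum $\omega_l$ that comes from bad $j$. Thus $\int b_l\,\d p=o(\lambda^d)$. The range $|l|>L$ is negligible as before. Up to this error, \eqref{nu} gives
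\[
\|\psi^{\rm b}\|^2\ll|\lambda|\sum_{|l|\leq L}\omega_l^2\,b_l^2\,Y_l\leq|\lambda|\sum_{|l|\leq L}\omega_l^2\,\big(b_l^2+Y_l\one_{l\text{ bad}}\big).
\]
Raise this to the power $\tau\in(\frac12,1]$ and use \eqref{Ybound}. This yields $\int_{\Omega'}\|\psi^{\rm b}\|^{2\tau}\,\d p=o(\lambda^{d+\tau})$. The first two bounds are the cases $\tau=1$ and $\tau=d/(2d-1)$.

For the last bound, note that
\[
\langle G(z)v,\delta_0\rangle=\big(-\hat W(0)+\lambda\langle G(z)v,v\rangle\big)/z .
\]
Let $\Im z=1$ and $\Re z\in[j,j+1]$, and put $z_j=j+\i Y_j$. For real $x$,
\[
\Big|\frac1{x-z}-\frac1{x-z_j}\Big|\ll\frac{Y_j^2}{|x-z_j|^2}=Y_j\Im\frac1{x-z_j},
\]
so $|\langle G(z)v,v\rangle|\ll Y_j/|\lambda|$. It follows that $|\psi^{\rm b}(0)|\ll|\lambda|\sum_{j\text{ bad}}Y_j\langle j\rangle^{-2}$, and \eqref{Ybound} applies.
\end{proof}

\subsection{The good part}
Let $\psi_L^{(\ell)}$ be the Duhamel term \eqref{duhamel} with the contour in \eqref{Phi} restricted to $-L\leq\Re z\leq L+1$. Put $\rho_m=\psi^{\rm g}-\sum_{\ell=1}^m\lambda^\ell\psi_L^{(\ell)}$.

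\begin{lem}\label{lem:good}
For $1\leq m\leq d$ we have $\|\psi_L^{(m)}\|_{\vartheta_m}\ll1$ and $\|\rho_m\|_{\vartheta_m}=o(\lambda^m)$. Moreover $\int|\rho_{d+1}(0)|\,\d p=o(\lambda^{d+1})$.
\end{lem}

\begin{proof}
Let $K_j=C_P+M_j(1)$ and $\kappa_j=\min(1,|\lambda|K_j)$. On a good interval, $\rho_m$ is given by the tail of the Neumann series in \eqref{BS}. On a bad interval it is given by the first $m$ terms, and there $|\lambda|K_j\gg1$. In both cases the integrand is $z^{-1}(D_p-z)^{-1}\Gamma^*$ applied to a vector of norm $O(|\lambda|^mK_j^{m-1}\kappa_j)$. Hence
\begin{equation}\label{rho}
|\rho_m(k)|\ll|\lambda|^m\sum_{|j|\leq L}\frac{K_j^{m-1}\kappa_j}{\langle j\rangle\langle D_p(k)-j\rangle}.
\end{equation}
The functions $K_j^d$ are uniformly integrable, and $\kappa_j\to0$ in measure as $\lambda\to0$. So the case $k=0$, $m=d+1$ gives the last assertion.

Now let $m\leq d$. The components with $|p+k|>3P$ are negligible, because on them $(D_p-z)^{-1}\Gamma^*$ has norm $O(r^{d/2})$. Among the other $k$, at most $N_l$ satisfy $|D_p(k)-l|\leq1$. By Young's inequality, $(N_l^{1/2}K_j^{m-1})^{\vartheta_m}\leq N_l^d+K_j^d$. Proposition \ref{prop:mean} therefore shows that $N_l^{1/2}K_j^{m-1}\kappa_j$ has $L^{\vartheta_m}$ norm $o(1)$, uniformly in $j$ and $l$.

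By \eqref{rho}, the components belonging to $l$ thus have norm $\omega_l\,o(\lambda^m)$. These norms combine in $\ell^{\min(2,\vartheta_m)}$, and $(\omega_l)$ lies in that space. The same argument without $\kappa_j$ bounds $\psi_L^{(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Insert \eqref{split}, at $p^+$ and at $p^-$, into \eqref{bloch}. By Lemma \ref{lem:good}, $\|\psi^{\rm g}\|_{2d}\ll|\lambda|$. Since also $\|\psi_p\|=1$, replacing $\psi$ by $\delta_0+\psi^{\rm g}$ has a negligible effect on the set where $p^+$ or $p^-$ lies outside $\Omega'$. On the remaining set it costs $o(\lambda^{d+1})$, because the three bounds of Lemma \ref{lem:bad} control the pairings of $\psi^{\rm b}$ with $\psi^{\rm b}$, $\psi^{\rm g}$ and $\delta_0$ respectively.

In the pairings of $\psi^{\rm g}$ with $\delta_0$, we drop $\rho_{d+1}(0)$. In the pairing of $\psi^{\rm g}$ with $\psi^{\rm g}$, we first drop $\rho_d$ from one factor, and then drop $\rho_{d+1-\ell}$ from the factor paired with $\lambda^\ell\psi_L^{(\ell)}$. By Lemma \ref{lem:good} and H\"older's inequality, each step costs $o(\lambda^{d+1})$.

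What remains is $\sum_{n\leq d+1}c_n(r)\lambda^n$ with truncated contours. The truncation is negligible by \eqref{dom}, and Theorem \ref{thm1} finishes the proof.
\end{proof}

\section{Divergence at high order}\label{sec:div}

We need two classical facts about the spheres $\{\nu\in\ZZ^d:|\nu|^2=N\}$ for $d\geq3$; see \cite[Chapter 11]{Iw}, and \cite{Du} for $d=3$. First, such a sphere has $O(N^{d/2-1+\epsilon})$ points. Second, as $N\to\infty$ through square-free integers $N\equiv1\bmod4$, it has $N^{d/2-1+o(1)}$ points, and their directions are equidistributed.

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $n=2m$. We first arrange that $c_n(r)$ is an integral of a non-negative function. Let $\hat W$ be smooth, even, positive for $|k|<1$ and zero elsewhere. On a sufficiently large sphere about the origin, choose points $p_0,\dots,p_m$ with
\[
|p_j-p_{j-1}|<1,\qquad|p_m-p_0|>m-1 .
\]
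Let $a_0,b_0\geq0$ be bump functions, positive at $p_0$ and $p_m$ respectively, whose supports are more than $m-1$ apart. Put $a(x,y)=f(x)a_0(y)$ and $b(x,y)=g(x)b_0(y)$, where $f,g\in C_c^\infty(\RR^d)$, $\int f=1$, and $g=1$ on a large ball.

By \eqref{duhamel}, $\psi_p^{(\ell)}(k)=0$ for $|k|>\ell$. So only $\psi_{p^+}^{(m)}\overline{\psi_{p^-}^{(m)}}$ contributes to order $n$ in \eqref{bloch}. By \eqref{Phi}, this product times $\e(-t\eta\cdot p)$ depends on $\eta$ only through exponentials $\e(-\eta\cdot X)$ with $|X|\leq t(|p|+m)$. If the ball is large enough, then $\int f(x-X)\overline{g(x)}\,\d x=1$ for all these $X$. Hence, by \eqref{planch},
\begin{equation}\label{positive}
c_n(r)=\int a_0(p)\sum_kb_0(p+k)\,|\psi_p^{(m)}(k)|^2\,\d p+O(r^\infty).
\end{equation}

Fix small balls $B_j$ about $p_j$ on which $a_0$, $b_0$ and the relevant values of $\hat W$ are bounded below. There are $\gg R^2$ integers $N$ such that each $RB_j$ contains at least $R^{d-2-\epsilon}$ lattice points with $|\nu|^2=N$. For such $N$, we keep in \eqref{positive} only the terms
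\[
p=r(\nu_0+\alpha),\qquad p+k=r(\nu_m+\alpha),\qquad|\alpha|\leq\theta r^{d-1},
\]
with $\nu_0\in RB_0$, $\nu_m\in RB_m$ and $|\nu_0|^2=|\nu_m|^2=N$. Here $\theta>0$ is a small constant. The intermediate points $k_j=r(\nu_j-\nu_0)$ in \eqref{duhamel} satisfy $|\nu_j|\ll R$ and
\[
D_p(k_j)=\tfrac12R^{d-2}(|\nu_j|^2-N)+O(\theta).
\]

Consider first the paths with all $|\nu_j|^2=N$. Their weights $\prod\hat W$ are non-negative, and for small $\theta$ the integrand in the first formula of \eqref{Phi} has real part at least $\frac12$. The paths through $B_1,\dots,B_{m-1}$ therefore show that these terms have a sum of modulus $\gg R^{(m-1)(d-2-\epsilon)}$.

For the other paths we use the second formula of \eqref{Phi}, in which the two end points supply a factor $O(|z|^{-2})$. For every $z$ on the contour,
\[
\sum_{\nu_j}|D_p(k_j)-z|^{-1}\ll R^{d-2+\epsilon}.
\]
If $|\Re z|\leq\frac14R^{d-2}$, the part of this sum with $|\nu_j|^2\neq N$ is only $O(R^\epsilon)$. On the rest of the contour, $\int|z|^{-2}|\d z|\ll R^{2-d}$. So the other paths contribute $O(R^{(m-2)(d-2)+m\epsilon})$, which is of smaller order since $d\geq3$.

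Thus $|\psi_p^{(m)}(k)|^2\gg R^{(n-2)(d-2-\epsilon)}$ for all the terms we have kept. There are $\gg R^{d-\epsilon}$ choices of $\nu_0$. Each gives a set of $p$ of measure $\gg R^{-d^2}$, and $\gg R^{d-2-\epsilon}$ choices of $\nu_m$. We conclude from \eqref{positive} that
\[
|c_n(r)|\gg R^{(n-1)(d-2)-d(d-1)-n\epsilon}.
\]
As $\epsilon$ is arbitrary, this is the stated bound. The exponent $(n-1)(d-2)-d(d-1)$ is positive precisely when $n>d+2+\frac2{d-2}$.
\end{proof}

\end{document}
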